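\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\def\al{\alpha}
\def\de{\delta}
\def\eps{\varepsilon}
\def\ga{\gamma}
\def\La{\Lambda}
\def\om{\omega}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\I{{\mathbb I}}
\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\A{{\mathcal A}}
\def\uno{{\mathbf 1}}
\def\bb{{\mathbf b}}
\def\bc{{\mathbf c}}
\def\bg{{\mathbf g}}
\def\bu{{\mathbf u}}
\def\bv{{\mathbf v}}
\def\bw{{\mathbf w}}
\DeclareMathOperator{\dist}{dist}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Examples}[Theorem]{Examples}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Terminology}[Theorem]{Terminology}
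\numberwithin{equation}{section}

\title[A Lagrangian approach to convex monotone HJ systems]
{A Lagrangian approach to convex monotone Hamilton--Jacobi systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mitake, Siconolfi, Tran and Yamada described the subsolutions of a weakly coupled
Hamilton--Jacobi system through a random action functional, assuming the coupling to be given
by a constant irreducible matrix. We extend their description to convex coercive monotone systems
in general. The coupling may be nonlinear, reducible and space dependent, and the Hamiltonians
need only be lower semicontinuous. We characterize all subsolutions and represent the maximal one
below an obstacle. For continuous Hamiltonians we also prove that minimizers exist above the
critical level and, in the irreducible case, characterize the Aubry set by cycles. Finally, we give
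a real analytic Tonelli system with no $C^1$ critical subsolution, which answers in the negative a
question of Ibrahim, Siconolfi and Zabad.
\end{abstract}

\maketitle

\section{Introduction}
\parskip +3pt

We consider, on the flat torus $\T^N$, the family of systems
\begin{equation}\label{HJa}\tag{HJ$\al$}
H_i(x,Du_i,\bu)=\al, \qquad i=1,\dots,M,
\end{equation}
with unknown $\bu=(u_1,\dots,u_M)$ and parameter $\al\in\R$. Each Hamiltonian $H_i(x,p,\bb)$ is
convex in $(p,\bb)$ and coercive in $p$, and it depends on $\bb\in\R^M$ in a nondecreasing way
through the differences $b_i-b_j$. The model case is the linear one,
\begin{equation}\label{linear}
H_i(x,p,\bb)=G_i(x,p)+\La^i(x)\cdot\bb ,
\end{equation}
where the coupling matrix $\La(x)$ has nonpositive entries off the diagonal and rows $\La^i(x)$
summing to zero.

When $M=1$ the unknown itself drops out and we are in the setting of weak KAM theory.
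Subsolutions are then the functions whose increments are dominated by the action of curves, and
the maximal ones are found by minimizing the action. At the critical level, the points supporting
long cycles of small action make up the Aubry set, see \cite{FS2}. For Tonelli Hamiltonians all
critical subsolutions are differentiable on this set, and some are of class $C^1$, even $C^{1,1}$, on
the whole torus \cite{FS1,Be}.

The analogy between \eqref{linear} and the scalar case emerged in \cite{CLLN,MT}. Davini and
Zavidovique \cite{DZ} developed its PDE side, including an Aubry set and a Ma\~n\'e matrix, for
continuous irreducible $\La(x)$. The Lagrangian side is due to Mitake, Siconolfi, Tran and Yamada
\cite{MSTY}. For a \emph{constant} irreducible $\La$ and continuous \emph{superlinear} $G_i$, they
averaged the action over the Markov chain generated by $-\La$. They proved that an estimate by
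this functional characterizes subsolutions, and they represented the maximal subsolution with a
given value at a point. In the same frame, Ibrahim, Siconolfi and Zabad \cite{ISZ} characterized
the Aubry set by random cycles, and Davini, Siconolfi and Zavidovique \cite{DSZ} obtained a
Lax--Oleinik formula, with minimizers, on a finite horizon. The existence of regular critical
subsolutions, and the differentiability of critical subsolutions on the Aubry set, are singled out in
\cite{ISZ} and \cite{SZ} as the main open questions of the subject. Partial positive results are
in \cite{SZ}.

For more general couplings, the formulae we are aware of have a different nature. The Cauchy
problem has been treated by implicit variational principles \cite{JWY,CZZ} and by limits of iterated
operators \cite{Za}. Closest to our work, Ishii and Jin \cite{IJ} represented the solutions of
discounted convex monotone systems by Green--Poisson measures. We borrow their Lagrangians,
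which are conjugate to $H_i$ in both $p$ and $\bb$. The variable dual to $\bb$ is a row of a coupling
matrix. As pointed out in \cite{IJ}, this suggests that the switching rates should be controlled along
with the velocity, as is done for piecewise deterministic Markov processes \cite{Da}.

We carry out this idea for the undiscounted problem, critical level included, with no regularity
beyond lower semicontinuity. The argument of \cite{MSTY} tests a function along one deterministic
curve, which is followed whatever the index does. This is no longer possible, because the
Lagrangians are infinite outside sets which may have empty interior and which change with the
index and, discontinuously, with the point. The key remark is that the velocity can nevertheless be
frozen locally, all the dependence on $x$ being moved into the rates, for which measurability is
enough. This is the content of Lemmas \ref{steer} and \ref{freeze}.

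Our main results are Theorems \ref{charac} and \ref{main}. The first characterizes the subsolutions of
\eqref{HJa} by an action estimate. The second identifies the minimal action with terminal cost $\bg$
as the maximal subsolution below $\bg$. Linearity, constancy and irreducibility of the coupling, as well
as continuity and superlinearity of the Hamiltonians, are thus removed from the results of
\cite{MSTY}. Convexity and monotonicity remain, and they hold for any Hamiltonian dual to a
Lagrangian of this type. Since unbounded stopping times are allowed, we also obtain a formula for the
Ma\~n\'e matrix of \cite{DZ}, see Corollary \ref{mane}.

For continuous Hamiltonians we prove that the infimum is attained at every supercritical level,
see Theorem \ref{attain}, and we extend the cycle characterization of \cite{ISZ} to nonlinear and space
dependent couplings, see Theorem \ref{aubry}. We then show where the analogy with the scalar case
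ends. For $P$ large, the system
\begin{equation}\label{model}
\left\{\begin{array}{l}
(u_1')^2+P\cos 2\pi x+u_1-u_2=\al\\[2pt]
(u_2'+P)^2+u_2-u_1=\al
\end{array}\right.
\end{equation}
has the whole circle as Aubry set and possesses no differentiable critical subsolution. This persists
under uniformly small convex perturbations, see Theorem \ref{noC1}. The same example shows that
stopping times cannot be replaced by deterministic times in the representation formula.

Section \ref{setting} contains the assumptions and the two lemmas on the Lagrangians, and Section
\ref{random} the random frame. The action estimate is the subject of Section \ref{estimate}, and the
representation formula that of Section \ref{represent}. Minimizers and cycles are studied in Section
\ref{minimizers}, and \eqref{model} in Section \ref{example}. An appendix lists the standard tools
we use.

\section{Setting of the problem}\label{setting}

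We require, for every $i\in\{1,\dots,M\}$:
\begin{itemize}
\item[{\bf(H1)}] $H_i:\T^N\times\R^N\times\R^M\to(-\infty,+\infty]$ is lower semicontinuous;
\item[{\bf(H2)}] $H_i(x,p,\bb)$ is convex in $(p,\bb)$;
\item[{\bf(H3)}] $H_i(x,p,\bb)\to+\infty$ as $|p|\to\infty$, uniformly for $x\in\T^N$ and $\bb$ in
bounded sets;
\item[{\bf(H4)}] $H_i(x,p,\bb)\le H_i(x,p,\bc)$ whenever $b_i-b_j\le c_i-c_j$ for all $j$.
\end{itemize}
By {\bf(H4)}, $H_i$ does not change when a multiple of $\uno=(1,\dots,1)$ is added to $\bb$.
Inequalities between vectors are meant componentwise, $|x-y|$ is the distance on $\T^N$, and $C$
denotes constants which may change from line to line. We often write $z=(p,\bb)$.

\begin{Definition}
A continuous $\bu:\T^N\to\R^M$ is a \emph{subsolution} of \eqref{HJa} if
$H_i(x,D\psi(x),\bu(x))\le\al$ whenever $\psi$ is $C^1$ and $u_i-\psi$ has a local maximum at $x$. It is
a \emph{supersolution at $(x,i)$} if the opposite inequality holds whenever $u_i-\psi$ has a local
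minimum at $x$. A \emph{solution} is a subsolution which is a supersolution at every $(x,i)$.
\end{Definition}

\begin{Remark}\label{clarke}
By {\bf(H3)}, the components of a subsolution have bounded superdifferentials, so they are
Lipschitz continuous and satisfy $H_i(x,Du_i,\bu)\le\al$ a.e. The Clarke gradient $\partial u_i(x)$ is
the convex hull of the limits of gradients taken outside any given null set. Hence, for Lipschitz $\bu$,
the a.e.\ inequality and {\bf(H1)}, {\bf(H2)} imply
\[
H_i(x,p,\bu(x))\le\al\qquad\text{for all $x$, $i$ and $p\in\partial u_i(x)$.}
\]
This in turn implies that $\bu$ is a subsolution. The three notions are therefore equivalent.
\end{Remark}

Our last standing assumption only rules out an empty problem. It is automatic for continuous real
valued $H_i$.
\begin{itemize}
\item[{\bf(H5)}] For some $\al_0\in\R$ the system (HJ$\al_0$) has a subsolution.
\end{itemize}
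By Remark \ref{clarke}, it yields a constant $K$ such that
\begin{equation}\label{anchor}
\text{for any $x$, $i$ there is $\bar z$ with $|\bar z|\le K$ and $H_i(x,\bar z)\le\al_0$.}
\end{equation}
The \emph{critical value} $\ga$ is the infimum of the $\al$ for which \eqref{HJa} has subsolutions.
Testing at a point and an index realizing $\max_{x,i}u_i(x)$ shows that
$\ga\ge\min_{x,i}H_i(x,0,0)>-\infty$.

Following \cite{IJ}, we define the Lagrangians
\[
L_i(x,q,\eta)=\sup_{p,\bb}\big(p\cdot q+\eta\cdot\bb-H_i(x,p,\bb)\big),
\qquad (q,\eta)\in\R^N\times\R^M .
\]
They are lower semicontinuous in $(q,\eta)$. They are Borel in all the variables, because the
supremum over $|z|\le n$ is upper semicontinuous for each $n$. By \eqref{anchor},
\begin{equation}\label{Llower}
L_i(x,q,\eta)\ge-\al_0-K(|q|+|\eta|).
\end{equation}
Neither adding a multiple of $\uno$ to $\bb$ nor increasing a component $b_j$ with $j\ne i$ increases
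$H_i$. Consequently $L_i(x,q,\eta)=+\infty$ unless $\eta$ belongs to
\[
Y_i=\{\eta\in\R^M\mid \eta_j\le0\text{ for }j\ne i,\ \eta\cdot\uno=0\},
\]
the set of the possible $i$--th rows of a coupling matrix. Conversely, any supremum of affine functions
$p\cdot q+\eta\cdot\bb-c$ with $\eta\in Y_i$ satisfies {\bf(H2)} and {\bf(H4)}.

\begin{Examples}\label{examples}
Let the $G_i(x,p)$ be continuous, convex and coercive in $p$, with conjugates $G_i^*(x,q)$. Write
$r_j=-\eta_j$ for $\eta\in Y_i$ and $j\neq i$.

(a) For \eqref{linear} with $\La$ continuous, $L_i(x,q,\eta)$ equals $G_i^*(x,q)$ if $\eta=\La^i(x)$,
and $+\infty$ otherwise.

(b) For $H_i=G_i+\sum_{j\ne i}\lambda_{ij}(x)(e^{b_i-b_j}-1)$, with $\lambda_{ij}\ge0$ continuous,
$L_i$ is the sum of $G_i^*$ and of the relative entropy
$\sum_{j\ne i}\big(r_j\log(r_j/\lambda_{ij})-r_j+\lambda_{ij}\big)$.

(c) Given switching costs $c_{ij}\ge0$, let $H_i=G_i$ if $b_i-b_j\le c_{ij}$ for all $j\ne i$, and
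$H_i=+\infty$ otherwise. The subsolutions are those of the optimal switching system, see \cite{FGM},
and $L_i=G_i^*+\sum_{j\ne i}r_jc_{ij}$.

(d) Assume, instead of {\bf(H2)}, only that the sublevels of $H_i(x,\cdot)$ are convex, and that
\eqref{HJa} has a subsolution. Replace $H_i$ by the function equal to $\al$ on $\{H_i\le\al\}$ and to
$+\infty$ elsewhere. The subsolutions at level $\al$ are unchanged, {\bf(H1)}--{\bf(H5)} hold, and
$L_i+\al$ is the support function of the sublevel. For $M=1$ our action is then the intrinsic length
of \cite{FS2}.
\end{Examples}

The following two lemmas replace the continuity and finiteness of the Lagrangians. The first says that
slow motions can be performed at bounded cost, with any index.

\begin{Lemma}\label{steer}
There are $\kappa>0$, $C_0>0$ and Borel maps $\beta_i(x,q)\in Y_i$, defined for $x\in\T^N$ and
$|q|\le\kappa$, such that
\begin{gather}
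H_i(x,p,\bb)\ge\kappa|p|-C_0(1+|\bb|)\qquad\text{for all $x$, $p$, $\bb$},\label{cone}\\
|\beta_i(x,q)|\le C_0,\qquad L_i(x,q,\beta_i(x,q))\le C_0.\nonumber
\end{gather}
\end{Lemma}

\begin{proof}
By {\bf(H1)} and {\bf(H3)} there are $m,\rho>0$ such that, for $|\bb|\le K+1$, we always have
$H_i\ge\al_0-m$, and $H_i\ge\al_0+1$ if $|p|\ge\rho$. Put $\kappa=1/(\rho+K)$. Given $x$, $i$ and
$z=(p,\bb)$, take $\bar z=(\bar p,\bar\bb)$ from \eqref{anchor} and set
\[
t=\max\{1,|\bb-\bar\bb|,\kappa|p-\bar p|\},\qquad z'=(p',\bb')=\bar z+(z-\bar z)/t .
\]
Then $|\bb'|\le K+1$, and convexity gives $H_i(x,z)\ge\al_0+t\,(H_i(x,z')-\al_0)$. If
$t=\kappa|p-\bar p|$, then $|p'|\ge\rho$ and $H_i(x,z)\ge\al_0+t$. Otherwise
$t\le1+|\bb-\bar\bb|$ and $H_i(x,z)\ge\al_0-mt$. In both cases
\[
H_i(x,z)\ge\al_0+\kappa|p-\bar p|-(m+1)(1+|\bb-\bar\bb|),
\]
which proves \eqref{cone}. For $|q|\le\kappa$ we apply Proposition \ref{sandwich} to
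$H_i(x,p,\bb)-p\cdot q$ and find $\eta$ with $|\eta|\le C_0$ and $L_i(x,q,\eta)\le C_0$. Proposition
\ref{selection} provides a Borel choice of $\eta$.
\end{proof}

The second says that a violation of the subsolution inequality is detected, in a whole neighborhood,
by a single velocity.

\begin{Lemma}\label{freeze}
Assume $H_i(x_0,p_0,\bb_0)>\al$. Then there are $q\in\R^N$, $\de>0$, an open neighborhood $U$ of $x_0$
and a bounded Borel map $\eta:U\to Y_i$ with
\begin{equation}\label{freeze1}
L_i(x,q,\eta(x))+\al+\de\le p_0\cdot q+\eta(x)\cdot\bb_0\qquad\text{for all }x\in U.
\end{equation}
\end{Lemma}

\begin{proof}
The function $H_i(x_0,\cdot)$ is proper, convex and lower semicontinuous. So it has an affine minorant
$\ell(p,\bb)=p\cdot q_0+\eta_0\cdot\bb-c_0$ with $\ell(p_0,\bb_0)>\al$. We claim that for any $\eps>0$
there is an open neighborhood of $x_0$ in which
\begin{equation}\label{freeze2}
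H_i(x,z)\ge\ell(z)-\eps(1+|z|)\qquad\text{for all }z.
\end{equation}
Otherwise the inequality fails along a sequence $(x_n,z_n)$ with $x_n\to x_0$, and {\bf(H1)} forces
$|z_n|\to\infty$. Let $\bar z_n$ be given by \eqref{anchor} at $x_n$. We may assume $\bar z_n\to\bar z$
and $z_n/|z_n|\to e$. For fixed $s>0$ and large $n$, convexity yields
\[
H_i\Big(x_n,\bar z_n+\frac{s}{|z_n|}(z_n-\bar z_n)\Big)
\le\Big(1-\frac{s}{|z_n|}\Big)\al_0+\frac{s}{|z_n|}\big(\ell(z_n)-\eps|z_n|\big).
\]
Denoting by $\ell'$ the linear part of $\ell$, we get in the limit
\[
\ell(\bar z)+s\ell'(e)\le H_i(x_0,\bar z+se)\le\al_0+s\ell'(e)-s\eps .
\]
This is false for large $s$, and the claim is proved.

Set $C_1=C_0+\kappa$ and take $\theta\in(0,1)$ so small that
\[
\de:=(1-\theta)\ell(p_0,\bb_0)-\theta C_1(1+|\bb_0|)-\al>0 .
\]
Let $U$ correspond to $\eps=\theta\kappa$. We add $1-\theta$ times \eqref{freeze2} to $\theta$ times
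\eqref{cone}. The error in $p$ is absorbed, and we obtain
\[
H_i(x,p,\bb)\ge(1-\theta)\ell(p,\bb)-\theta C_1(1+|\bb|)\qquad\text{for }x\in U .
\]
By Proposition \ref{sandwich}, for each $x\in U$ there is $\eta'$ with $|\eta'|\le\theta C_1$ and
\[
H_i(x,p,\bb)\ge(1-\theta)\ell(p,\bb)-\theta C_1+\eta'\cdot\bb\qquad\text{for all }p,\bb .
\]
Put $q=(1-\theta)q_0$, which does not depend on $x$, and $\eta=(1-\theta)\eta_0+\eta'$. Then
$L_i(x,q,\eta)\le(1-\theta)c_0+\theta C_1$, and \eqref{freeze1} follows from the definition of $\de$.
We finally apply Proposition \ref{selection} to the set of the $(x,\eta)$ satisfying the inequality in
\eqref{freeze1} with $x\in U$ and $|\eta|\le|\eta_0|+C_1$.
\end{proof}

\section{Random setting}\label{random}

\subsection{Controlled switching rates}
Let $\D$ be the space of cadlag paths $\om:[0,+\infty)\to\{1,\dots,M\}$, with its canonical
$\sigma$--algebra $\F$ and filtration $\F_t$. We denote by $T_1<T_2<\cdots$ the jump times, with
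$T_0=0$, by $N_j(t)$ the number of jumps to $j$ in $(0,t]$, and by $\phi_t(\om)=\om(t+\cdot)$ the shift.
The symbol $\I(\cdot)$ stands for an indicator function.

A \emph{rate} is a bounded progressively measurable map $\Gamma:[0,+\infty)\times\D\to\R^M$ with
$\Gamma(t,\om)\in Y_{\om(t)}$. We put $r_j(t)=-\Gamma_j(t)\,\I(\om(t)\ne j)$. The next statement is the
existence and uniqueness theorem for point processes with given compensator,
\cite[Theorems 3.4 and 3.6]{Ja}. There is no explosion because $\Gamma$ is bounded.

\begin{Proposition}\label{law}
For any rate $\Gamma$ and index $i$ there is a unique probability $\PP_i^\Gamma$ on $(\D,\F)$ under which
$\om(0)=i$ and $N_j(t)-\int_0^tr_j\,ds$ is a martingale for every $j$.
\end{Proposition}

Under $\PP_i^\Gamma$ the path jumps to $j$ with intensity $r_j$. In particular
\begin{equation}\label{nojump}
\PP_i^\Gamma(T_1>t)\ge e^{-t\sup|\Gamma|}.
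\end{equation}
For a constant matrix $\La$ and $\Gamma(t)=\La^{\om(t)}$ we recover the measures of \cite{MSTY}.

\subsection{Admissible controls}
A \emph{control} is a triple $\Theta=(\Xi,\Gamma,\tau)$, where $\Xi$ is a bounded progressively
measurable $\R^N$--valued velocity, $\Gamma$ is a rate and $\tau$ is a stopping time. We write
$\Theta\in\K_i$ if $\tau$ is integrable under $\PP_i^\Gamma$. For an initial state $(x,i)$, the associated
random curve in $\T^N$ is
\[
X(t)=x+\int_0^t\Xi\,ds .
\]
When $i$ and $\Theta$ are clear, we write $\PP$ for $\PP_i^\Gamma$ and $\E$ for the corresponding
expectation. It is enough to specify a control for $\om(0)=i$ and $t<\tau$; we extend it by zero.

\begin{Terminology}\label{term}
A control is \emph{polygonal} if $\tau$ is bounded, the paths of $\Xi$ are cadlag and piecewise
constant, and $X(\tau)$ a.s.\ lies in a finite set. To \emph{steer} to a point $y$ means to move to $y$
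with speed $\kappa$ along a shortest segment, using the rate
$\Gamma(t)=\beta_{\om(t)}(X(t),-\Xi(t))$ of Lemma \ref{steer}, and to stop on arrival. This is a
polygonal control.
\end{Terminology}

\subsection{Concatenation}
Fix $(x,i)$ and $\Theta\in\K_i$, and assume that $X(\tau)$ a.s.\ lies in a finite set $Z$. Let controls
$\Theta^{y,j}\in\K_j$ be given for all $y\in Z$ and all $j$. On the event
$\{\tau<\infty,\ X(\tau)=y,\ \om(\tau)=j\}$ we set
\[
(\widetilde\Xi,\widetilde\Gamma)(t,\om)=(\Xi^{y,j},\Gamma^{y,j})(t-\tau,\phi_\tau(\om))
\ \text{ for }t\ge\tau,\qquad \widetilde\tau=\tau+\tau^{y,j}\circ\phi_\tau ,
\]
and in all other cases we leave $\Theta$ unchanged. This defines a control $\widetilde\Theta$, which is
polygonal if all the pieces are.

\begin{Lemma}\label{concat}
The measures $\PP_i^{\widetilde\Gamma}$ and $\PP_i^\Gamma$ agree on $\F_\tau$. On
$\{X(\tau)=y,\ \om(\tau)=j\}$, the conditional law of $\phi_\tau$ given $\F_\tau$ under
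$\PP_i^{\widetilde\Gamma}$ is $\PP_j^{\Gamma^{y,j}}$. In particular $\widetilde\Theta\in\K_i$.
\end{Lemma}

\begin{proof}
Let $Q$ be the law of a path sampled from $\PP_i^\Gamma$ up to $\tau$ and continued, on the above event,
by an independent path of law $\PP_j^{\Gamma^{y,j}}$. Split each process
$N_k(t)-\int_0^t\widetilde r_k\,ds$ into the part stopped at $\tau$ and the increment after $\tau$. Under
$Q$ the first is a martingale by optional stopping. The second is a martingale by the choice of the
continuation. Uniqueness in Proposition \ref{law} gives $Q=\PP_i^{\widetilde\Gamma}$.
\end{proof}

\section{An estimate characterizing subsolutions}\label{estimate}

For $\al\in\R$, a state $(x,i)$ and $\Theta\in\K_i$, we define the action
\[
A_\al(x,i;\Theta)=\E\left[\int_0^\tau L_{\om(s)}\big(X(s),-\Xi(s),\Gamma(s)\big)+\al\,ds\right].
\]
By \eqref{Llower} it is well defined in $(-\infty,+\infty]$. In the linear case a finite action forces
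$\Gamma(s)=\La^{\om(s)}(X(s))$ for almost all $(s,\om)$ with $s<\tau$. So for constant $\La$ this is the
functional of \cite{MSTY}. The goal of the section is:

\begin{Theorem}\label{charac}
Let $\al\in\R$. If $\bu$ is a subsolution of \eqref{HJa}, then
\begin{equation}\label{domination}
u_i(x)-\E\big[u_{\om(\tau)}(X(\tau))\big]\le A_\al(x,i;\Theta)
\end{equation}
for all $x$, $i$ and $\Theta\in\K_i$. Conversely, let $\bu:\T^N\to\R^M$ be any function which satisfies
\eqref{domination} for all $x$, $i$ and all polygonal $\Theta$ with $X(\tau)$ a.s.\ constant. Then $\bu$ is
a subsolution of \eqref{HJa}.
\end{Theorem}

We first compute the gap in \eqref{domination}. For a Lipschitz $\bu$, let $\dot u(s)$ be the derivative
at $s$ of $u_k\circ X$, where $k=\om(s)$. It exists for a.e.\ $s$. We set
\[
R^{\bu}(s)=L_{\om(s)}\big(X(s),-\Xi(s),\Gamma(s)\big)+\al+\dot u(s)-\Gamma(s)\cdot\bu(X(s)).
\]
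While steering, $|R^{\bu}|$ is bounded by a constant depending only on $\bu$, $\al$ and the system.

\begin{Lemma}\label{dynkin}
For any Lipschitz $\bu$, state $(x,i)$ and $\Theta\in\K_i$,
\begin{equation}\label{gap}
A_\al(x,i;\Theta)+\E\big[u_{\om(\tau)}(X(\tau))\big]-u_i(x)=\E\int_0^\tau R^{\bu}\,ds .
\end{equation}
Moreover, on every path and for a.e.\ $s$, there is $p\in\partial u_{\om(s)}(X(s))$ with
\begin{equation}\label{fenchel}
\dot u(s)=p\cdot\Xi(s),\qquad R^{\bu}(s)\ge\al-H_{\om(s)}\big(X(s),p,\bu(X(s))\big).
\end{equation}
\end{Lemma}

\begin{proof}
On any path starting from $i$ we have
\[
u_{\om(t)}(X(t))-u_i(x)=\int_0^t\dot u\,ds+\sum_j\int_{(0,t]}\big(u_j-u_{\om(s-)}\big)(X(s))\,dN_j(s).
\]
We evaluate at $\tau\wedge t$ and take expectations. The integrands in the sum are bounded, adapted and
left continuous, so $dN_j$ can be replaced by $r_j\,ds$. Since $\Gamma(s)\in Y_{\om(s)}$,
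\[
\sum_jr_j(s)\big(u_j-u_{\om(s)}\big)(X(s))=-\Gamma(s)\cdot\bu(X(s)).
\]
As $\E\tau<\infty$, we can let $t\to\infty$ by dominated convergence. Adding the action gives
\eqref{gap}. Formula \eqref{fenchel} follows from Proposition \ref{chain} and the definition of $L_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{charac}]
If $\bu$ is a subsolution, then $R^{\bu}\ge0$ by \eqref{fenchel} and Remark \ref{clarke}. So
\eqref{domination} follows from \eqref{gap}.

For the converse, we first steer from $x$ to $y$. By \eqref{nojump} we get
\begin{equation}\label{lip}
u_i(x)\le C|x-y|+\sum_j\pi_ju_j(y),\qquad \pi_i\ge e^{-C|x-y|},
\end{equation}
where $\pi_j=\PP(\om(\tau)=j)$ and $C$ is independent of $x$, $y$, $i$. Keeping $y$ fixed we see that
$\bu$ is bounded above. Keeping $x$ fixed we then see that it is bounded below. Hence
\[
u_i(x)-u_i(y)\le C|x-y|+2(1-\pi_i)\|\bu\|_\infty\le C(1+2\|\bu\|_\infty)|x-y|,
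\]
and $\bu$ is Lipschitz continuous.

Assume by contradiction that $u_i$ is differentiable at $x_0$, with gradient $p_0$, and that
$H_i(x_0,p_0,\bu(x_0))>\al$. Take $q$, $\de$, $\eta$ from Lemma \ref{freeze}, with $\bb_0=\bu(x_0)$. For
small $h>0$ put $\sigma=T_1\wedge h$. Starting from $(x_0,i)$, we use $\Xi=-q$ and $\Gamma=\eta(X)$ on
$[0,\sigma)$, and then we steer to $x_0-hq$. This control is polygonal, its endpoint is constant, and
$\tau-\sigma=|q|(h-\sigma)/\kappa$.

By \eqref{freeze1} and the Lipschitz continuity of $\bu$, on $[0,\sigma)$ we have
\[
R^{\bu}(s)\le-\de+Ch+p_0\cdot q+\frac{d}{ds}u_i(x_0-sq).
\]
Since $u_i(x_0-\sigma q)-u_i(x_0)+\sigma p_0\cdot q=o(h)$ uniformly in $\om$, it follows that
$\int_0^\sigma R^{\bu}\,ds\le-\de\sigma+o(h)$. The integral of $R^{\bu}$ over $[\sigma,\tau]$ is at most
$Ch$, and it vanishes unless $\sigma<h$. By \eqref{nojump} this event has probability at most $Ch$.
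Therefore
\[
\E\int_0^\tau R^{\bu}\,ds\le-\de h+o(h),
\]
which for small $h$ contradicts \eqref{gap} and \eqref{domination}. So $\bu$ is an a.e.\ subsolution,
and we conclude by Remark \ref{clarke}.
\end{proof}

\section{A representation formula for maximal subsolutions}\label{represent}

Let $\al\in\R$, and let $\bg:\T^N\to(-\infty,+\infty]^M$ be Borel and bounded below. We define
\begin{equation}\label{formula}
v_i(x)=\inf_{\Theta\in\K_i}\Big\{A_\al(x,i;\Theta)+\E\big[g_{\om(\tau)}(X(\tau))\big]\Big\}.
\end{equation}
Infinite values of $\bg$ act as constraints on the final state. The formula of \cite{MSTY} corresponds to
$\bg$ finite at a single point.

\begin{Theorem}\label{main}
Assume that
\begin{equation}\label{finite}
\text{there is $y_0\in\T^N$ with $v_i(y_0)<+\infty$ for all $i$.}
\end{equation}
\begin{itemize}
\item[{\rm(i)}] If \eqref{HJa} has a subsolution, then $\bv$ is a subsolution, and it is the maximal one
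among those lying below $\bg$.
\item[{\rm(ii)}] If \eqref{HJa} has no subsolution, then $v_i\equiv-\infty$ for some $i$.
\end{itemize}
If $\bg(y_0)\in\R^M$ at some point $y_0$, then \eqref{finite} holds, and {\rm(i)}, {\rm(ii)} remain true with
the infimum in \eqref{formula} restricted to polygonal controls.
\end{Theorem}

As in \cite{MSTY}, the proof relies on one half of the dynamic programming principle.

\begin{Proposition}\label{dpp}
Let $\Theta\in\K_i$ have finite action and lead from $x$ to a fixed point $y$ a.s. If $v_j(y)<+\infty$ for
all $j$, then
\[
v_i(x)\le A_\al(x,i;\Theta)+\E\big[v_{\om(\tau)}(y)\big].
\]
\end{Proposition}

\begin{proof}
Take real numbers $c_j>v_j(y)$, and controls $\Theta^{y,j}\in\K_j$ whose cost in \eqref{formula}, starting
from $(y,j)$, is less than $c_j$. By Lemma \ref{concat}, the cost of their concatenation with $\Theta$ is at
most $A_\al(x,i;\Theta)+\E[c_{\om(\tau)}]$. We let $c_j$ decrease to $v_j(y)$.
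\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Taking $\tau=0$ we see that $\bv\le\bg$. Steering to $y_0$ and using Proposition \ref{dpp}, we get
$v_i(x)<+\infty$ for all $x$, $i$. The proposition then applies with any endpoint, so \eqref{lip} holds for
$\bv$. Since $\pi_i>0$, if $v_i(y)=-\infty$ at one point then $v_i\equiv-\infty$.

Thus either some component of $\bv$ is identically $-\infty$, or $\bv$ is real valued. In the second case
$\bv$ is a subsolution, by Proposition \ref{dpp} and Theorem \ref{charac}. This proves (ii).

If subsolutions exist, then some lie below $\bg$, because we can subtract multiples of $\uno$. For any such
$\bu$, the estimate \eqref{domination} gives $\bu\le\bv$. Hence we are in the second case, and (i) follows.

If $\bg(y_0)\in\R^M$, then \eqref{finite} is obtained with $\tau=0$. The argument above then uses only
polygonal controls and their concatenations, so it applies as well to the restricted infimum.
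\end{proof}

We denote by $F_\al(y)$ the set of the values taken at $y$ by the subsolutions of \eqref{HJa}.

\begin{Corollary}\label{values}
Let $\al\in\R$, $y\in\T^N$ and $\bb\in\R^M$. Then $\bb\in F_\al(y)$ if and only if
\[
A_\al(y,i;\Theta)+\E[b_{\om(\tau)}]\ge b_i
\]
for all $i$ and all polygonal $\Theta$ with $X(\tau)=y$ a.s. In this case the maximal subsolution taking the
value $\bb$ at $y$ is
\[
v_i(x)=\inf\big\{A_\al(x,i;\Theta)+\E[b_{\om(\tau)}]\ \big|\ \Theta\text{ polygonal},\ X(\tau)=y
\text{ a.s.}\big\}.
\]
\end{Corollary}

\begin{proof}
Necessity comes from \eqref{domination}. For the rest, apply Theorem \ref{main} with $\bg(y)=\bb$ and all
$g_i=+\infty$ elsewhere. The condition in the statement says that $\bv(y)=\bb$, which excludes case (ii).
\end{proof}

\begin{Definition}\label{irred}
The system is \emph{irreducible} if, for any $y$, $i$, $j$, some control in $\K_i$ with finite action leads
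a.s.\ from $(y,i)$ to $(y,j)$.
\end{Definition}

This holds in Example \ref{examples}(a) when every $\La(y)$ is irreducible, which is the setting of
\cite{DZ}. Indeed, it is enough to wait at $y$ until the index $j$ appears.

\begin{Corollary}\label{mane}
If the system is irreducible and \eqref{HJa} has subsolutions, then
\[
\Phi^{y,j}_i(x):=\inf\big\{A_\al(x,i;\Theta)\ \big|\ \Theta\in\K_i,\ X(\tau)=y,\ \om(\tau)=j
\text{ a.s.}\big\}
\]
equals the maximum of $u_i(x)-u_j(y)$ over all subsolutions $\bu$. Moreover $\Phi^{y,j}$ is the maximal
subsolution whose $j$--th component vanishes at $y$.
\end{Corollary}

\begin{proof}
Take $g_j(y)=0$ and all other values of $\bg$ equal to $+\infty$. Irreducibility gives \eqref{finite} at $y$.
The assertion follows from Theorem \ref{main} and the invariance under addition of multiples of $\uno$.
\end{proof}

For $\al=\ga$ this represents the Ma\~n\'e matrix of \cite{DZ}. Unbounded stopping times are needed here: by
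\eqref{nojump}, the index cannot be changed almost surely within a bounded time.

\begin{Remark}
Condition \eqref{finite} cannot be dropped. On $\T^1$ let $s=\sin^2\pi x$, $\al=0$,
$\bg=(+\infty,0,+\infty)$ and
\[
H_1=|p|+s(b_1-b_2)+s^2(b_1-b_3),\qquad H_2=H_3=|p| .
\]
Dividing the first inequality by $s$ and letting $x\to0$, we find $u_1(0)\le u_2(0)\le0$ for every
subsolution below $\bg$. A control with finite action issued from $(0,1)$ ends with index $2$ and $3$ with
probabilities $\E\int_0^{\tau\wedge T_1}s(X)\,dt$ and $\E\int_0^{\tau\wedge T_1}s(X)^2\,dt$. The second is
positive whenever the first is, so $v_1(0)=+\infty$.
\end{Remark}

\begin{Remark}
In \cite{IJ}, monotonicity means that the inequality in {\bf(H4)} is required only if in addition
$b_i\le c_i$. This allows for discount terms. If such a system has a subsolution at level $\al$, it reduces
to ours. We add an index $0$ with Hamiltonian $|p|+\al$ and replace $H_i$ by $H_i(x,p,\bb-b_0\uno)$. The
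enlarged system satisfies {\bf(H1)}--{\bf(H5)}. Its subsolutions are the $(\lambda,\bu+\lambda\uno)$ with
$\lambda\in\R$ and $\bu$ a subsolution of the original system. Theorem \ref{main} with $g_0\equiv0$ then
represents the maximal original subsolution below $\bg$, a jump to $0$ acting as killing.
\end{Remark}

\section{Minimizers and the Aubry set}\label{minimizers}

In this section we assume in addition:
\begin{itemize}
\item[{\bf(H6)}] the $H_i$ are real valued and continuous.
\end{itemize}
A component $u_j$ of a subsolution of \eqref{HJa} is \emph{locally strict} at $y$ if
$H_j(x,Du_j,\bu)\le\al-\de$ a.e.\ near $y$, for some $\de>0$. We prove two results.

\begin{Theorem}\label{attain}
Let $\al>\ga$, let $\bg$ be lower semicontinuous, and assume \eqref{finite}. Then the infimum in
\eqref{formula} is attained for every $(x,i)$.
\end{Theorem}

\begin{Theorem}\label{aubry}
Assume that the system is irreducible and has a subsolution at level $\al=\ga$. For any $y$, $j$ the
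following are equivalent:
\begin{itemize}
\item[{\rm(i)}] no critical subsolution has its $j$--th component locally strict at $y$;
\item[{\rm(ii)}] $\Phi^{y,j}$ is a critical solution;
\item[{\rm(iii)}] $\inf\{A_\ga(y,j;\Theta)\mid\Theta\in\K_j,\ \tau\ge1,\ X(\tau)=y,\ \om(\tau)=j
\text{ a.s.}\}=0$.
\end{itemize}
\end{Theorem}

In the setting of \cite{DZ}, condition (i) says that $y$ belongs to the Aubry set $\A$, see
\cite[Proposition 3.9]{DZ}. The characterization in \cite{ISZ}, for constant $\La$, uses cycles such that
$\tau-\eps$ is still a stopping time. For cycles which also close in the index, the plain bound $\tau\ge1$ is
enough.

The range $\al>\ga$ in Theorem \ref{attain} is optimal even for $M=1$. Take $H=p^2-\sin^2\pi x$, so that
$\ga=0$, and $g$ finite only at $0$. A minimizer would satisfy $|\dot X|\le2|\sin\pi X|$, and so could not
reach $0$ from any other point.

We postpone the proofs until after two preliminary results. The first is the usual step of Perron's method.

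\begin{Lemma}\label{bump}
Let $\bu$ be a subsolution of \eqref{HJa} which is not a supersolution at $(y,i)$. For all small $r>0$ there
is a subsolution $\bw$ which differs from $\bu$ only in the $i$--th component and only in $B(y,r)$, such
that $w_i$ is locally strict at $y$ and
\[
0\le w_i-u_i\le r^2/2=w_i(y)-u_i(y).
\]
\end{Lemma}

\begin{proof}
There is a $C^1$ function $\psi$ with $\psi\le u_i$ near $y$, $\psi(y)=u_i(y)$ and
$H_i(y,D\psi(y),\bu(y))<\al$. In $B(y,r)$ set $w_i=\max\{u_i,\psi+r^2/2-|x-y|^2\}$, which agrees with $u_i$
near the boundary. For small $r$, by {\bf(H6)}, the $i$--th inequality holds with a positive margin in the
open set $\{w_i>u_i\}$, which contains $y$. Outside this set $\bw=\bu$ and $Dw_i=Du_i$ a.e. The other
inequalities are preserved by {\bf(H4)}.
\end{proof}

In the second we freeze the coupling and pass to scalar equations, in the spirit of the reduction in
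\cite{SZ}. Minimal random curves on a finite horizon were also built by measurable selection in \cite{DSZ}.

\begin{Proposition}\label{calibrated}
Let $\Sigma_1,\dots,\Sigma_M$ be closed, possibly empty, subsets of $\T^N$. Let $\bu$ be a subsolution of
\eqref{HJa} which is a supersolution at each $(x,k)$ with $x\notin\Sigma_k$. For any initial state there are
a velocity $\Xi$ and a rate $\Gamma$ such that $R^{\bu}(s)=0$ for a.e.\ $s<\sigma$, where
\[
\sigma=\inf\{t\ge0\mid X(t)\in\Sigma_{\om(t)}\}.
\]
\end{Proposition}

\begin{proof}
Let $\rho_k=\min\{1,\dist(\cdot,\Sigma_k)\}$, with $\rho_k=1$ if $\Sigma_k$ is empty. Let $\lambda$ be
larger than the Lipschitz constant of $\bu$. The Hamiltonian
\[
\widehat H_k(x,p)=\max\big\{H_k(x,p,\bu(x))-\al,\,-\rho_k(x)\big\}+\big((|p|-\lambda)^+\big)^2
\]
is continuous, and it is convex and superlinear in $p$. Denote by $\widehat L_k$ its Lagrangian. Since
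$\widehat H_k\ge0$ over $\Sigma_k$, the function $u_k$ solves $\widehat H_k(x,Du_k)=0$ on the whole torus.
By Proposition \ref{weakkam}, from any point there starts a \emph{calibrated} curve $\xi$, namely one with
\begin{equation}\label{cal1}
(u_k\circ\xi)'+\widehat L_k(\xi,-\dot\xi)=0\qquad\text{a.e. in }[0,+\infty).
\end{equation}
For a.e.\ $s$, take $p\in\partial u_k(\xi(s))$ with $(u_k\circ\xi)'(s)=p\cdot\dot\xi(s)$. We have
$\widehat H_k(\xi,p)\le0$, so \eqref{cal1} and the Fenchel inequality give
\begin{equation}\label{cal2}
\widehat H_k(\xi,p)=0,\qquad-\dot\xi\in\partial_p\widehat H_k(\xi,p).
\end{equation}
As $|p|<\lambda$, calibrated curves are equi-Lipschitz. The left side of \eqref{cal1} is nonnegative along any
curve, and the action is lower semicontinuous. Hence calibrated curves form a compact set for local uniform
convergence. By Proposition \ref{selection} we can choose one, $\xi^k_x$, starting at $x$ and Borel in $x$.

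At a time when \eqref{cal2} holds and $\xi\notin\Sigma_k$, the function $\widehat H_k(\xi,\cdot)$ coincides
near $p$ with $H_k(\xi,\cdot,\bu(\xi))-\al$. So $H_k(\xi,p,\bu(\xi))=\al$, and $-\dot\xi$ is a partial
subgradient of the finite convex function $H_k(\xi,\cdot,\cdot)$ at $(p,\bu(\xi))$. By the Hahn--Banach
theorem it extends to a full subgradient $(-\dot\xi,\eta)$. By {\bf(H6)}, $|\eta|\le C$ for a fixed $C$.
Equality in the Fenchel inequality gives
\begin{equation}\label{cal3}
L_k(x,q,\eta)+\al-\eta\cdot\bu(x)\le\widehat L_k(x,q),\qquad|\eta|\le C,
\end{equation}
at $(x,q)=(\xi,-\dot\xi)$, both sides of the first inequality being equal to $p\cdot q$. By Proposition
\ref{selection} there is a Borel map $\eta_k(x,q)\in Y_k$ which satisfies \eqref{cal3} whenever this is
possible, and vanishes otherwise.

We now proceed recursively on the intervals $[T_n,T_{n+1})$. With $k=\om(T_n)$ we set
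\[
X(t)=\xi^k_{X(T_n)}(t-T_n),\qquad\Gamma(t)=\eta_k(X(t),-\Xi(t)),
\]
where $\Xi(t)$ is the derivative of $\xi^k_{X(T_n)}$ at $t-T_n$, or $0$ if it does not exist. These processes
are bounded and progressively measurable. By \eqref{cal1} and \eqref{cal3}, $R^{\bu}\le0$ a.e.\ before
$\sigma$. The opposite inequality holds by \eqref{fenchel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{attain}]
The sets $\Sigma_k=\{g_k\le v_k\}$ are closed. If $x\notin\Sigma_k$, then $\bv$ is a supersolution at $(x,k)$.
Otherwise Lemma \ref{bump} and the lower semicontinuity of $g_k$ would give a larger subsolution below $\bg$.
Apply Proposition \ref{calibrated} to $\bv$, and set $\Theta_t=(\Xi,\Gamma,\sigma\wedge t)$. By \eqref{gap},
\[
A_\al(x,i;\Theta_t)=v_i(x)-\E\big[v_{\om(\sigma\wedge t)}(X(\sigma\wedge t))\big].
\]
Take a subsolution $\bw$ at a level $\al'<\al$. We have
$A_{\al'}(x,i;\Theta_t)=A_\al(x,i;\Theta_t)-(\al-\al')\E[\sigma\wedge t]$, so \eqref{domination} for $\bw$
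gives
\[
(\al-\al')\,\E[\sigma\wedge t]\le2\|\bv-\bw\|_\infty\qquad\text{for all }t .
\]
Hence $\Theta=(\Xi,\Gamma,\sigma)$ belongs to $\K_i$. By right continuity $X(\sigma)\in\Sigma_{\om(\sigma)}$
a.s., so $\bv$ and $\bg$ agree at the final state. By \eqref{gap}, $\Theta$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aubry}]
Write $\Phi=\Phi^{y,j}$.

(i)$\Rightarrow$(ii). We use Lemma \ref{bump}. A failure of the supersolution property at a state other than
$(y,j)$ contradicts the maximality of $\Phi$. A failure at $(y,j)$ contradicts (i).

(ii)$\Rightarrow$(iii). Let $Z$ be a finite $\eps$--dense subset of $\T^N$. Starting from $(y,j)$, follow up to
time $1$ the control given by Proposition \ref{calibrated} for $\Phi$, with all the $\Sigma_k$ empty. Then
steer to a nearest point of $Z$, chosen in a Borel way. For this control $\Theta$, $R^\Phi$ vanishes on $[0,1]$
and is bounded on $[1,\tau]$, and $\tau\le1+\eps/\kappa$. Since $\Phi_j(y)=0$, \eqref{gap} gives
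\[
A_\ga(y,j;\Theta)+\E\big[\Phi_{\om(\tau)}(X(\tau))\big]\le C\eps .
\]
We concatenate with $\eps$--optimal controls for $\Phi$ issued from the points of $Z$. By Lemma \ref{concat} we
obtain a cycle as in (iii) with action at most $(C+1)\eps$. On the other hand, all these cycles have nonnegative
action by \eqref{domination}.

(iii)$\Rightarrow$(i). Suppose that $\bu$ is a critical subsolution with $H_j(x,Du_j,\bu)\le\ga-2\de$ a.e.\ in
an open ball $B$ centered at $y$. Take $\chi\in C^1_c(B)$ with $0\le\chi\le1=\chi(y)$, and let $\bw$ be obtained
by adding $\eps\chi$ to $u_j$. For small $\eps>0$ we have $H_j(x,p,\bw(x))\le\ga-\de$ for $x\in B$ and
$p\in\partial w_j(x)$.

Given a cycle as in (iii), let $\sigma$ be the minimum between $1$ and the exit time of $(X,\om)$ from
$B\times\{j\}$. Then $R^{\bu}\ge0$, and $R^{\bw}\ge\de$ before $\sigma$. We use \eqref{gap} for $\bu$ at time
$\tau$, and then for both $\bu$ and $\bw$ at time $\sigma$:
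\begin{align*}
A_\ga(y,j;\Theta)&\ge\E\int_0^\sigma R^{\bu}\,ds
=\E\int_0^\sigma R^{\bw}\,ds+\eps-\eps\,\E\big[\chi(X(\sigma))\,\I(\om(\sigma)=j)\big]\\
&\ge\de\,\PP(\sigma=1)+\eps\,\PP(\sigma<1)\ge\min\{\de,\eps\}.
\end{align*}
So (iii) fails.
\end{proof}

Lemma \ref{bump} also shows that, for $\al=\ga$, the function $\bv$ of Corollary \ref{values} is a critical
solution as soon as (i) holds at $y$ for every $j$.

\section{A system without regular critical subsolutions}\label{example}

We take $N=1$, $M=2$ and
\begin{equation}\label{pert}
H_1=G_1(x,p)+b_1-b_2,\qquad H_2=G_2(x,p)+b_2-b_1,
\end{equation}
where $G_1$, $G_2$ are continuous, convex in $p$, and satisfy
\begin{equation}\label{close}
|G_1(x,p)-p^2-P\cos2\pi x|\le1,\qquad|G_2(x,p)-(p+P)^2|\le1 .
\end{equation}
These systems include \eqref{model} and satisfy all the assumptions of \cite{MSTY,ISZ}.

\begin{Theorem}\label{noC1}
There is $P_0$ such that, for $P\ge P_0$, any system \eqref{pert}, \eqref{close} has a unique critical
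subsolution $\bu$ up to multiples of $\uno$. The Aubry set is the whole circle, and $u_1$ is not differentiable
at some point of $[1/4,3/4]$.
\end{Theorem}

A critical solution $\bu$ exists by \cite{DZ}. We begin by estimating its derivatives.

\begin{Lemma}\label{shape}
For $P$ large, $|u_2'|\le2$ and $|u_1'|\le2\sqrt P$ a.e. At every differentiability point of $u_1$,
\begin{equation}\label{shape0}
|u_1'(x)|=\sqrt{2P}\,|\sin\pi x|+O(P^{1/4}),
\end{equation}
with an absolute implied constant.
\end{Lemma}

\begin{proof}
Put $d=u_1-u_2$ and $\varphi(x)=u_2(x)+Px$ for $x\in\R$. Let $m=\|u_1'\|_\infty$,
$k=\|\varphi'\|_\infty$ and $\Delta=\max d-\min d$. The mean of $\varphi'$ is $P$, so $k\ge P$ and
$|u_2'|\le2k$. The circle has diameter $1/2$, so $\Delta\le m/2+k$. At the differentiability points of $u_1$
and $u_2$, respectively,
\begin{equation}\label{shape1}
|(u_1')^2+P\cos2\pi x+d-\ga|\le1,\qquad|(\varphi')^2-d-\ga|\le1 .
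\end{equation}
The first inequality and continuity give $\ga-d(0)\ge P-1$. At a minimum point of $u_1$, the supersolution
property gives $\ga-d\le P+1$. Therefore $|\ga-d-P|\le\Delta+1$ everywhere, and
\begin{equation}\label{shape2}
|(u_1')^2-2P\sin^2\pi x|\le\Delta+2 .
\end{equation}
In particular $m^2\le3k+m/2+2$. For large $P$ this yields $m\le k$, and so $\Delta\le2k$.

At a local minimum point of $\varphi$, the supersolution test for $u_2$ with slope $-P$ would give
$\ga+d\le1$. By \eqref{shape1} we would have $k^2\le\Delta+2\le2k+2$, which is false. Thus $\varphi$ has no
local minima, and since it tends to $+\infty$ at $+\infty$ it is increasing. Again by \eqref{shape1},
\[
(\varphi')^2\ge k^2-\Delta-2\ge(k-2)^2\qquad\text{a.e.}
\]
So both $\varphi'$ and its mean $P$ lie in $[k-2,k]$, whence $|u_2'|\le2$. It follows that $\Delta\le m/2+1$,
and \eqref{shape2} gives $m^2\le2P+m/2+3$. Hence $m\le2\sqrt P$ and $\Delta\le\sqrt P+1$. Now \eqref{shape2}
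implies \eqref{shape0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noC1}]
Suppose that $u_1$ is differentiable at every point of $[1/4,3/4]$. By \eqref{shape0} its derivative does not
vanish there, so it has constant sign by Darboux's theorem. Integrating over this arc we find
\[
|u_1(3/4)-u_1(1/4)|=\sqrt{2P}\,\frac{\sqrt2}{\pi}+O(P^{1/4}).
\]
Integrating over the complementary arc, the same quantity is at most
$\sqrt{2P}\,(2-\sqrt2)/\pi+O(P^{1/4})$. This is a contradiction for $P$ large.

Let now $\bw$ be any critical subsolution and put $f_i=w_i-u_i$. Adding a multiple of $\uno$ to $\bw$, we may
assume $\max_{x,i}f_i(x)=0$. By \cite[Proposition 2.3]{DZ}, at a point where this maximum is reached by one
component it is reached by all of them. So $f_2(x_0)=0$ for some $x_0$. For a.e.\ $x$, let $a$ be a subgradient
of $G_2(x,\cdot)$ at $u_2'(x)$. By \eqref{close} and Lemma \ref{shape},
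\[
a\ge G_2(x,u_2')-G_2(x,u_2'-1)\ge2(u_2'+P)-3\ge1 .
\]
Subtracting the second equation for $\bu$ from the second inequality for $\bw$, we get by convexity
\begin{equation}\label{unique}
af_2'\le f_1-f_2\le-f_2 .
\end{equation}
Since $-f_2\ge0$ and $a\ge1$, it follows that $f_2'\le-f_2$ a.e. The function $e^xf_2(x)$ is then
nonincreasing on $\R$ and vanishes on $x_0+\Z$, so $f_2\equiv0$. By \eqref{unique}, $f_1\equiv0$ as well. Every
critical subsolution is thus equal to the solution $\bu$ up to a multiple of $\uno$. None is locally strict at any
point, and so $\A=\T^1$.
\end{proof}

\begin{Remark}
There are real analytic Tonelli examples for all $N\ge1$ and $M\ge2$. Write $x=(x_1,x')$, $p=(p_1,p')$, and let
$G_1$, $G_2$ be as in \eqref{model}. Take
\begin{align*}
H_1&=G_1(x_1,p_1)+|p'|^2+b_1-\frac{b_2+\dots+b_M}{M-1},\\
H_j&=G_2(x_1,p_1)+|p'|^2+b_j-b_1\qquad\text{for }j\ge2 .
\end{align*}
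Then $(u_1,u_2,\dots,u_2)$ is a solution, so the critical value is unchanged. Averaging a $C^1$ critical
subsolution over $x'$ and over $j\ge2$ would produce, by Jensen's inequality, a $C^1$ critical subsolution of
\eqref{model}.
\end{Remark}

We close by showing that random times are necessary. For \eqref{model} and $\bb=\bu(y)$, the infimum in
Corollary \ref{values} equals $u_i(x)$ by Theorem \ref{noC1}. Deterministic times miss this value by a fixed
amount.

\begin{Proposition}\label{determ}
For \eqref{model} with $P$ large there is $c>0$ such that
\[
A_\ga(x,i;\Theta)+\E[u_{\om(T)}(y)]\ge u_i(x)+c
\]
for every control with $\tau\equiv T$ and $X(T)=y$ a.s., provided that $T\ge1/(8P)$ or $|x-y|=1/2$.
\end{Proposition}

\begin{proof}
We may assume that the action is finite. Then, up to time $T$, $\om$ is the Markov chain with unit switching
rates. By \eqref{gap} we have to bound $\E\int_0^TR^{\bu}\,ds$ from below. With $p$ as in \eqref{fenchel},
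\[
R^{\bu}\ge G_\om^*(X,-\Xi)+p\,\Xi+G_\om(X,p)=\big(\Xi/2+p+P\,\I(\om=2)\big)^2,\qquad|p|\le2\sqrt P .
\]
Set $h=1/(8P)$ and $t_0=\max\{T-h,0\}$. Let $\theta$ be the time spent with index $2$ during $[t_0,T]$, so that
$2P\theta\in[0,1/4]$. Integrating and using the Cauchy--Schwarz inequality, we get on the circle
\begin{equation}\label{det1}
\dist\big(X(t_0)-y,\,2P\theta\big)\le2\Big(h\int_0^TR^{\bu}\,ds\Big)^{1/2}+\frac1{2\sqrt P}.
\end{equation}
If $T<h$ and $|x-y|=1/2$, the left side is at least $1/4$. If $T\ge h$, each of the events
$\{2P\theta\le1/16\}$ and $\{2P\theta\ge3/16\}$ has conditional probability given $\F_{t_0}$ at least
$c_0=c_0(P)>0$. The $\F_{t_0}$--measurable point $X(t_0)-y$ is at distance at least $1/16$ from one of the two
corresponding arcs. In all cases the left side of \eqref{det1} is at least $1/16$ with probability at least
$c_0$. The assertion follows as soon as $2\sqrt P\ge32$.
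\end{proof}

\appendix

\section{Some standard tools}

\begin{Proposition}\label{sandwich}
Let $f:\R^N\times\R^M\to(-\infty,+\infty]$ be convex and not identically $+\infty$, with
$f(p,\bb)\ge-c-\eps|\bb|$. Then there is $\eta$ with $|\eta|\le\eps$ and $f(p,\bb)\ge-c+\eta\cdot\bb$ for all
$p$, $\bb$.
\end{Proposition}

\begin{proof}
By the separation theorem there is an affine function lying between the continuous concave function
$-c-\eps|\bb|$ and $f$. It must be independent of $p$, have slope at most $\eps$ in $\bb$, and be at least $-c$ at
the origin.
\end{proof}

The next result is a special case of the Arsenin--Kunugui theorem, \cite[Theorem 18.18]{Ke}.

\begin{Proposition}\label{selection}
Let $V$, $W$ be Polish spaces, and let $S\subset V\times W$ be a Borel set with compact sections
$S_v=\{w\mid(v,w)\in S\}$. Then $\{v\mid S_v\ne\emptyset\}$ is Borel, and there is a Borel map on this set
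assigning to each $v$ a point of $S_v$.
\end{Proposition}

\begin{Proposition}[{\cite[Lemma 1.4]{DSZ}}]\label{chain}
Let $u$ be a Lipschitz function and $\xi$ a locally absolutely continuous curve. For a.e.\ $s$ there is
$p\in\partial u(\xi(s))$ with $(u\circ\xi)'(s)=p\cdot\dot\xi(s)$.
\end{Proposition}

The last one follows from the scalar Lax--Oleinik formula and the existence of its minimizers, see
\cite{DS,Is}.

\begin{Proposition}\label{weakkam}
Let $H(x,p)$ be continuous on $\T^N\times\R^N$, convex and superlinear in $p$, with Lagrangian $L$. Let $u$ be a
viscosity solution of $H(x,Du)=0$ on $\T^N$. For any $x$ there is a locally absolutely continuous curve
$\xi:[0,+\infty)\to\T^N$ with $\xi(0)=x$ and
\[
u(x)-u(\xi(t))=\int_0^tL(\xi,-\dot\xi)\,ds\qquad\text{for all }t\ge0 .
\]
\end{Proposition}

\begin{thebibliography}{MSTY}

\bibitem[Be]{Be} P. Bernard, \emph{Existence of $C^{1,1}$ critical sub-solutions of the Hamilton--Jacobi equation
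on compact manifolds}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 445--452.

\bibitem[CLLN]{CLLN} F. Camilli, O. Ley, P. Loreti, V. D. Nguyen, \emph{Large time behavior of weakly coupled
systems of first-order Hamilton--Jacobi equations}, NoDEA 19 (2012), 719--749.

\bibitem[CZZ]{CZZ} W. Cheng, K. Zhao, M. Zhou, \emph{Multi-objective Herglotz' variational principle and
cooperative Hamilton--Jacobi systems}, arXiv:2104.07546.

\bibitem[DS]{DS} A. Davini, A. Siconolfi, \emph{A generalized dynamical approach to the large time behavior of
solutions of Hamilton--Jacobi equations}, SIAM J. Math. Anal. 38 (2006), 478--502.

\bibitem[DSZ]{DSZ} A. Davini, A. Siconolfi, M. Zavidovique, \emph{Random Lax--Oleinik semigroups for
Hamilton--Jacobi systems}, J. Math. Pures Appl. 120 (2018); arXiv:1608.01836.

\bibitem[DZ]{DZ} A. Davini, M. Zavidovique, \emph{Aubry sets for weakly coupled systems of Hamilton--Jacobi
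equations}, SIAM J. Math. Anal. 46 (2014), 3361--3389. Numbering as in arXiv:1211.1245.

\bibitem[Da]{Da} M. H. A. Davis, \emph{Markov Models and Optimization}, Chapman \& Hall, London, 1993.

\bibitem[FS1]{FS1} A. Fathi, A. Siconolfi, \emph{Existence of $C^1$ critical subsolutions of the Hamilton--Jacobi
equation}, Invent. Math. 155 (2004), 363--388.

\bibitem[FS2]{FS2} A. Fathi, A. Siconolfi, \emph{PDE aspects of Aubry--Mather theory for quasiconvex
Hamiltonians}, Calc. Var. Partial Differential Equations 22 (2005), 185--228.

\bibitem[FGM]{FGM} A. Figalli, D. Gomes, D. Marcon, \emph{Weak KAM theory for a weakly coupled system of
Hamilton--Jacobi equations}, Calc. Var. Partial Differential Equations 55 (2016).

\bibitem[ISZ]{ISZ} H. Ibrahim, A. Siconolfi, S. Zabad, \emph{Cycle characterization of the Aubry set for weakly
coupled Hamilton--Jacobi systems}, arXiv:1604.08012.

\bibitem[Is]{Is} H. Ishii, \emph{Asymptotic solutions for large time of Hamilton--Jacobi equations in Euclidean
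$n$ space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 231--266.

\bibitem[IJ]{IJ} H. Ishii, L. Jin, \emph{The vanishing discount problem for monotone systems of Hamilton--Jacobi
equations. Part 2: Nonlinear coupling}, Calc. Var. Partial Differential Equations 59 (2020); arXiv:1906.07979.

\bibitem[Ja]{Ja} J. Jacod, \emph{Multivariate point processes: predictable projection, Radon--Nikodym
derivatives, representation of martingales}, Z. Wahrscheinlichkeitstheorie verw. Gebiete 31 (1975), 235--253.

\bibitem[JWY]{JWY} L. Jin, L. Wang, J. Yan, \emph{A representation formula of viscosity solutions to weakly
coupled systems of Hamilton--Jacobi equations with applications to regularizing effect}, arXiv:1707.02716.

\bibitem[Ke]{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.

\bibitem[MSTY]{MSTY} H. Mitake, A. Siconolfi, H. V. Tran, N. Yamada, \emph{A Lagrangian approach to weakly
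coupled Hamilton--Jacobi systems}, SIAM J. Math. Anal. 48 (2016); arXiv:1503.00521.

\bibitem[MT]{MT} H. Mitake, H. V. Tran, \emph{Remarks on the large time behavior of viscosity solutions of
quasi-monotone weakly coupled systems of Hamilton--Jacobi equations}, Asymptot. Anal. 77 (2012), 43--70.

\bibitem[SZ]{SZ} A. Siconolfi, S. Zabad, \emph{Scalar reduction techniques for weakly coupled Hamilton--Jacobi
systems}, arXiv:1701.08390.

\bibitem[Za]{Za} M. Zavidovique, \emph{Twisted Lax--Oleinik formulas and weakly coupled systems of
Hamilton--Jacobi equations}, arXiv:1903.05393.

\end{thebibliography}

\end{document}
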